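\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Kc}{\mathsf K}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\newcommand{\qb}{\mathbf q}
\newcommand{\bs}{\mathbf s}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\Tb}{\mathbf T}

\title[Solution of the Schwinger-Dyson tower]{The Schwinger-Dyson tower of quartic $\mathrm U(N)$-tensor models\\ and its solution at every coupling}
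\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We close and solve the tower of Schwinger-Dyson equations of the quartic melonic tensor field theory. For every rank $D\geq3$, every coupling $\lambda>0$ and every boundary graph, connected or not, we prove an asymptotic $1/N$-expansion of the correlation function to all orders. Each coefficient is an explicit finite sum, and the leading exponent is a minimum over pairings of the boundary graph. In rank $3$, the scaling $N^{3-B-2g-2k}$ conjectured by Pascalie, P\'erez-S\'anchez, Tanasa and Wulkenhaar turns out to be a valid upper bound, but it is not the true order for the cube, nor for almost all large graphs. The results concern the convergent integral, not its perturbation series.
\end{abstract}

\maketitle

\section{Introduction}

Tensor models carry the random geometry of matrix models over to higher dimensions. The boundary of a surface is a union of circles, whereas the boundary of a rank-$D$ Feynman graph can be any $D$-coloured graph $\B$. Accordingly, a tensor field theory has one connected correlation function $G_\B$ for each such \emph{boundary graph} \cite{fullward}.

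For the quartic melonic interaction, Pascalie, P\'erez-S\'anchez and Wulkenhaar \cite[Thm.~3.1]{PPW} used the Ward-Takahashi identity to obtain an exact Schwinger-Dyson equation (SDE) for each connected $\B$. P\'erez-S\'anchez \cite{disconnected} added the disconnected boundaries. These equations do not close, since the one for a $2k$-point function contains $(2k+2)$-point functions. To use them at large $N$ one has to know the size of every $G_\B$. By requiring a consistent limit of the rank-$3$ equations, Pascalie, P\'erez-S\'anchez, Tanasa and Wulkenhaar \cite{PPTW} (see also \cite[Sec.~2]{Pascalie}) were led to the conjecture that
\begin{equation}\label{eq:conj}
G_\B\ \text{ is of order }\ N^{3-B-2g-2k},
\end{equation}
where $\B$ has $2k$ vertices, $B$ components and genus $g$. Under this scaling, Pascalie \cite{Pascalie} solved the limiting $2$-point equation of the model with a single quartic vertex.

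Rigorous $1/N$-expansions are known for the constant propagator at small coupling, by the loop vertex expansion of Gur\u au \cite{Gurau13}; see \cite{DGR} for general quartic vertices. In our normalisation, the general bound obtained there is $G_\B=O(N^{-(D-1)(k-1)-(B-1)})$, which depends only on $k$ and $B$. The recent results of Smith \cite{Smith} on non-melonic observables hold order by order in the coupling.

In this article we remove the restriction to small coupling, allow general propagators, and find the exponent of every boundary graph. Write $\B=(\tau_1,\dots,\tau_D)\in\Sym_k^D$, and let $\#\sigma$ be the number of cycles of $\sigma$. The exponent is
\begin{equation}\label{eq:Omega}
\Omega(\B)=\min_{\eta\in\Sym_k}\Big\{(D-1)\sum_{a=1}^D\big(k-\#(\eta^{-1}\tau_a)\big)+D\big(\kappa(\B,\eta)-1\big)\Big\},
\end{equation}
where $\kappa(\B,\eta)$ counts the components of $\B$ once the edges of the pairing $\eta$ are added. Our results are the following.
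\begin{itemize}
\item At finite $N$, the tower of \cite{PPW} has a closed form, valid for all boundaries and all momenta, in which no higher-point function occurs (Thm.~\ref{thm:closed}).
\item For all $D\geq3$, $\lambda>0$ and $\B$, one has $G_\B\sim\sum_{r\geq\Omega(\B)}N^{-r}G_{\B,r}$, uniformly in the momenta, with explicit coefficients (Thm.~\ref{thm:main}, the main result). The only hypothesis is that the solution of the melonic $2$-point equation is bounded. This is automatic for massive kinetic terms and for bounded non-negative ones, so it covers the models of \cite{PPTW,Pascalie}.
\item For massive kinetic terms with a continuous limit, the order is exactly $N^{-\Omega(\B)}$ outside a discrete set of couplings (Thm.~\ref{thm:sharp}). Exceptional couplings do occur (Sec.~\ref{sec:melons}).
\item Conjecture \eqref{eq:conj} is true as an upper bound and false as an equality. We characterise the graphs for which its exponent is the right one (Cor.~\ref{cor:conj}).
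\end{itemize}

Several tools are borrowed. Closing an SDE by differentiating in the kinetic term is known from the quartic Kontsevich model \cite{BHW}. The intermediate field, its ciliated maps and the expansion around the melonic solution appear in \cite{Gurau13,NDE,BD}. Combining concentration of measure with loop equations is a method of random matrix theory \cite{GMS,BG}. The sum over colours in \eqref{eq:Omega} also governs Gaussian moments of invariants \cite{Universality,CGL}. Three further steps give access to every coupling: the domination of the measure by a log-concave one, a realisation of the intermediate field under a positive measure, and a bound on the linearised SDE that needs no regularity of the propagator.

Section \ref{sec:setting} fixes the setting and Section \ref{sec:SDE} derives the equations. These are solved in arbitrary rank in Section \ref{sec:solution}, and Section \ref{sec:rank3} treats rank $3$. The concentration lemma is proven in Appendix \ref{app}.

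\section{Boundary graphs and the gap equation}\label{sec:setting}

\subsection{The model and its correlation functions}
Let $D\geq3$, $\lambda>0$, $I=\{1,\dots,N\}$ and $\eps=2\lambda N^{1-D}$. For a complex tensor $\phi=(\phi_\xb)_{\xb\in I^D}$ and a colour $a$, set $(M_a)_{ij}=\sum_\qb\phi_{i\qb}\bar\phi_{j\qb}$. Here $i\qb\in I^D$ has $i$ in the $a$-th position and $\qb\in I^{D-1}$ in the others. Thus $M_a=\Tr_{\hat a}\phi\phi^*$, the partial trace over all colours but $a$. Given $E:I^D\to\mathbb R$, we denote by $\E$ the expectation for the probability density proportional to $\mathrm e^{-S}$, where
\begin{equation}\label{eq:S}
S=\sum_\xb E_\xb|\phi_\xb|^2+\frac{\lambda}{N^{D-1}}\sum_{a=1}^D\Tr M_a^2 .
\end{equation}
This is the model of \cite{PPW}, with the prefactor $N^{D-1}$ of the action absorbed in the field, and it is the normalisation of \cite{Pascalie}.

For $\Xb=(\xb^1,\dots,\xb^k)$ and $\Yb=(\yb^1,\dots,\yb^k)$, let $Z(\Xb;\Yb)=\E\prod_i\phi_{\xb^i}\bar\phi_{\yb^i}$, and let $W(\Xb;\Yb)$ be the joint cumulant of these $2k$ variables. A (labelled) boundary graph is a tuple $\B=(\tau_1,\dots,\tau_D)\in\Sym_k^D$, in which an edge of colour $a$ joins the white vertex $i$ to the black vertex $\tau_a(i)$. We put $\delta_\B(\Xb,\Yb)=1$ if $x^i_a=y_a^{\tau_a(i)}$ for all $a$ and $i$, and $\delta_\B(\Xb,\Yb)=0$ otherwise. Let $\mathcal F_{D,k}$ be the set of those $\Xb$ whose entries of each colour are pairwise distinct. As in \cite{PPW},
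\[
G_\B(\Xb)=W(\Xb;\Yb)\qquad\text{for }\Xb\in\mathcal F_{D,k}\text{ and }\delta_\B(\Xb,\Yb)=1 .
\]
For $k=1$ we write $G^{(2)}(\xb)=\E|\phi_\xb|^2$.

\subsection{Pairings}
A \emph{pairing} of $\B$ is a permutation $\eta\in\Sym_k$. We associate to it
\[
\sigma_a=\eta^{-1}\tau_a,\qquad d_a=k-\#\sigma_a,\qquad d=\textstyle\sum_ad_a ,
\]
and the number $\kappa=\kappa(\B,\eta)$ of orbits of the group $\langle\sigma_1,\dots,\sigma_D\rangle$. Then \eqref{eq:Omega} reads $\Omega(\B)=\min_\eta\{(D-1)d+D(\kappa-1)\}$. The $B$ components of $\B$ correspond to the orbits of the subgroup generated by the elements $\sigma_a^{-1}\sigma_b=\tau_a^{-1}\tau_b$, so $\kappa\leq B$. For $a\neq b$, let $F_{ab}=\#(\tau_a^{-1}\tau_b)$ be the number of $ab$-bicoloured cycles of $\B$.

\begin{lem}\label{lem:pairs}
Every pairing satisfies $d_a+d_b\geq k-F_{ab}+2(B-\kappa)$ for $a\neq b$. Moreover, $\Omega(\B)\geq(D-1)(k-1)+B-1$.
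\end{lem}

\begin{proof}
Let $\kappa_{ab}$ be the number of orbits of $\langle\sigma_a,\sigma_b\rangle$. Euler's relation for a pair of permutations gives $\#\sigma_a+\#\sigma_b+F_{ab}\leq k+2\kappa_{ab}$, that is, $d_a+d_b\geq k+F_{ab}-2\kappa_{ab}$. The partition into cycles of $\tau_a^{-1}\tau_b$ is finer than the partition into components of $\B$. Joining them with the cycles of $\sigma_a$ leaves $\kappa_{ab}$ and $\kappa$ blocks, respectively, and the finer partition loses at least as many blocks as the coarser one. Hence $F_{ab}-\kappa_{ab}\geq B-\kappa$, which proves the first claim.

Next, $\sum_{a\geq3}d_a\geq\kappa_{12}-\kappa$, so $d\geq k-\kappa+F_{12}-\kappa_{12}\geq k+B-2\kappa$. Therefore
\[
(D-1)d+D(\kappa-1)\geq(D-1)(k-1)+B-1+(D-2)(B-\kappa).\qedhere
\]
\end{proof}

\subsection{The gap equation}
For a function $f$ on $I^D$, let $[f]_a(i)$ be its average over $\{\xb:x_a=i\}$. The melonic $2$-point equation, or \emph{gap equation}, is
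\begin{equation}\label{eq:gap}
C_\xb=\Big(E_\xb+\sum_a\Sigma_a(x_a)\Big)^{-1}>0,\qquad\Sigma_a=2\lambda[C]_a .
\end{equation}

\begin{lem}\label{lem:gap}
Equation \eqref{eq:gap} has exactly one solution. If $E\geq E_{\min}>0$, then $C\leq1/E_{\min}$. If $0\leq E\leq E_{\max}$, then $C\leq(E_{\max}+D\sqrt{2\lambda})/(2\lambda D)$. If $E$ is a constant of either sign, then $C$ is a constant independent of $N$.
\end{lem}

\begin{proof}
The solutions are the critical points of
\[
\frac1{4\lambda N}\sum_{a,i}\Sigma_a(i)^2-\frac1{N^D}\sum_\xb\log\Big(E_\xb+\sum_a\Sigma_a(x_a)\Big).
\]
This function is strictly convex, and it tends to $+\infty$ at infinity and at the boundary of its convex domain. So it has exactly one critical point. The first bound holds because $\Sigma_a>0$. If $E\geq0$, then $C_\xb\leq1/\Sigma_a(x_a)$, whence $\Sigma_a\leq\sqrt{2\lambda}$. This gives $\Sigma_a\geq2\lambda/(E_{\max}+D\sqrt{2\lambda})$ and the second bound. For constant $E$, take the positive root of $C(E+2\lambda DC)=1$.
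\end{proof}

We fix $K>0$ and, except in Section \ref{sec:closed}, assume
\begin{equation}\label{eq:H}
C_\xb\leq K\quad\text{for all }\xb\in I^D.\tag{H}
\end{equation}
The constants in $\lesssim$ and $O(\cdot)$ depend only on $D,\lambda,K$ and on the degrees and orders involved. They never depend on $N$, $E$ or the momenta. We take $N\geq N_0(D,\lambda,K)$.

The next stability estimate holds with any probability space in place of $I$. In it, $\sum_bv_b$ stands for the function $\xb\mapsto\sum_bv_b(x_b)$.

\begin{lem}\label{lem:stab}
Let $0\leq U\leq U_0$ on $I^D$. Let $u_a,v_a$ be bounded real functions on $I$ such that $v_a(i)$ lies between $0$ and $u_a(i)$, and set $r_a=u_a+[U\sum_bv_b]_a$. Then $\sup|u|\leq(1+DU_0)\sup|r|$.
\end{lem}

\begin{proof}
One has $\sum_a\int r_av_a=\sum_a\int u_av_a+\int U(\sum_bv_b)^2\geq D^{-1}(\sum_a\int|v_a|)^2$. Hence $\sum_a\int|v_a|\leq D\sup|r|$, and the terms $b\neq a$ in $r_a(i)$ add up to at most $DU_0\sup|r|$ in modulus. The term $b=a$ has the sign of $u_a(i)$.
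\end{proof}

\section{The Schwinger-Dyson tower in closed form}\label{sec:SDE}

\subsection{Additive kinetic terms}\label{sec:closed}
The hypothesis of \cite[Thm.~3.1]{PPW} amounts to $E_\xb=\sum_ae_a(x_a)$. Put $\bs=\xb^1$ and write $Z(\Xb;\Yb)=\E[\phi_\bs F]$. Integration by parts in $\bar\phi_\bs$ gives
\[
E_\bs\,\E[\phi_\bs F]+\eps\sum_a\sum_{t\in I}\E\big[(M_a)_{s_at}\,\phi_{\bs|s_a\to t}\,F\big]=\E\big[\partial F/\partial\bar\phi_\bs\big].
\]
Since $\partial S/\partial e_a(i)=(M_a)_{ii}$, the expectation with $t=s_a$ equals $\big(\E[(M_a)_{s_as_a}]-\partial/\partial e_a(s_a)\big)Z(\Xb;\Yb)$. For the other terms we use the generators of the unitary action on colour $a$,
\[
\mathcal L_{it}=\sum_\qb\big(\phi_{i\qb}\,\partial/\partial\phi_{t\qb}-\bar\phi_{t\qb}\,\partial/\partial\bar\phi_{i\qb}\big).
\]
They are divergence-free and satisfy $\mathcal L_{it}S=(e_a(t)-e_a(i))(M_a)_{it}$. This yields the Ward-Takahashi identity $(e_a(t)-e_a(i))\,\E[(M_a)_{it}F']=\E[\mathcal L_{it}F']$ for polynomials $F'$. For $i=s_a\neq t$ and $F'=\phi_{\bs|s_a\to t}F$, its right-hand side is
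\[
\mathcal N_{a,t}=Z(\Xb;\Yb)+\sum_{i:\,x^i_a=t}Z(\Xb|_{x^1_a\leftrightarrow x^i_a};\Yb)-\sum_{j:\,y^j_a=s_a}Z(\Xb|_{x_a^1\to t};\Yb|_{y^j_a\to t}).
\]
Collecting the terms proves the following.

\begin{thm}[Closed tower]\label{thm:closed}
Let $E_\xb=\sum_ae_a(x_a)$. For all $N$, all $k\geq1$ and all $\Xb,\Yb$, with $\bs=\xb^1$,
\begin{multline*}
\Big(E_\bs+\sum_a\Big\{2\lambda[G^{(2)}]_a(s_a)-\eps\frac{\partial}{\partial e_a(s_a)}\Big\}\Big)Z(\Xb;\Yb)\\
=\sum_{j=1}^k\delta_{\bs,\yb^j}Z(\Xb\setminus\xb^1;\Yb\setminus\yb^j)-\eps\sum_a\sum_{t\neq s_a}\frac{\mathcal N_{a,t}}{e_a(t)-e_a(s_a)} .
\end{multline*}
If $e_a(t)=e_a(s_a)$, the quotient is understood as a limit.
\end{thm}

For connected $\B$, $\Xb\in\mathcal F_{D,k}$ and $\delta_\B(\Xb,\Yb)=1$, one has $Z(\Xb;\Yb)=G_\B(\Xb)$. The derivative then takes the place of all the $(2k+2)$-point functions in \cite[Thm.~3.1]{PPW}.

\subsection{Arbitrary kinetic terms}
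For estimates, a second form of the SDE is more convenient. It does not need $E$ to be additive. For a tuple $h=(h_1,\dots,h_D)$ of complex $N\times N$ matrices, let $\|h\|$ be the largest of their operator norms. Let $\hat h=\sum_ah_a$ be the operator on tensors in which $h_a$ acts on the $a$-th index. We regard $C$ and $\Sigma_a$ as diagonal operators and put $m_a=\eps M_a-\Sigma_a$. Up to a constant, which we drop,
\begin{equation}\label{eq:square}
S=\langle\phi,C^{-1}\phi\rangle+\frac1{2\eps}\sum_a\Tr m_a^2 .
\end{equation}
Set $\rho=N^{-1/2}$. For a random variable $Y$, we write $Y\prec y$ if $\|Y\|_{L^p}\lesssim y$ for every finite $p$.

\begin{lem}\label{lem:conc}
$\|m\|\prec\rho$. In particular, $\eps|\phi|^2=\Tr(m_1+\Sigma_1)\prec N$.
\end{lem}

\begin{proof}
This is proven in Appendix \ref{app}.
\end{proof}

Let $\xi_1,\dots,\xi_D$ be centred Hermitian Gaussian matrices with $\E[\xi_{a,ij}\xi_{b,i'j'}]=\delta_{ab}\delta_{ij'}\delta_{ji'}$, independent of $\phi$. It is classical that $\|\xi\|\prec\sqrt N$. We define the intermediate field to be the non-Hermitian random tuple
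\[
h=m+\mathrm i\sqrt\eps\,\xi,\qquad\text{so that}\quad\|h\|\prec\rho .
\]
Let $F$ be a polynomial in $\phi$, $\bar\phi$ and the entries of $h$ (not their conjugates). Partial derivatives treat these as independent variables. We claim that
\begin{align}
\E[(h_a-m_a)_{ij}F]&=-\eps\,\E[\partial F/\partial h_{a,ji}],\label{eq:ibp1}\\
\E[((C^{-1}+\hat h)\phi)_\xb F]&=\E[\partial F/\partial\bar\phi_\xb].\label{eq:ibp2}
\end{align}
The first identity is Gaussian integration by parts in $\xi$. Integration by parts in $\bar\phi_\xb$ gives
\[
\E[((C^{-1}+\hat m)\phi)_\xb F]=\E[\partial F/\partial\bar\phi_\xb]+\eps\sum_{a,j}\E[\phi_{\xb|x_a\to j}\,\partial F/\partial h_{a,jx_a}].
\]
By \eqref{eq:ibp1} the last term is $-\E[((\hat h-\hat m)\phi)_\xb F]$, and \eqref{eq:ibp2} follows.

The truncated resolvent $R_L(h)=\sum_{n=0}^L(-C\hat h)^nC$ satisfies $R_L(C^{-1}+\hat h)=1-(-C\hat h)^{L+1}$. Applying \eqref{eq:ibp2} to $(R_L)_{\zb\xb}F$ and summing over $\xb$, we find
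\begin{equation}\label{eq:ibp3}
\E[\phi_\zb F]=\sum_\xb\E[(R_L)_{\zb\xb}\,\partial F/\partial\bar\phi_\xb]+\E[((-C\hat h)^{L+1}\phi)_\zb F].
\end{equation}
Define $T_p(h)_a=\eps\Tr_{\hat a}((-C\hat h)^pC)$ and $\Pi=-T_1$. Normalised partial traces do not increase the operator norm, so $\|T_p(h)\|\leq2\lambda K(DK\|h\|)^p$. The gap equation says that $T_0=\Sigma$.

\begin{prop}\label{prop:SDE}
For every $L\geq1$,
\begin{equation}\label{eq:ZR}
Z(\Xb;\Yb)=\sum_{\eta\in\Sym_k}\E\prod_{i=1}^kR_L(h)_{\xb^i\yb^{\eta(i)}}+O(N^{kD}\rho^{L+1}).
\end{equation}
There is a random tuple $\mathcal R_L$ with $\|\mathcal R_L\|\prec N\rho^{L+1}$ such that, for all polynomials $F(h)$,
\begin{equation}\label{eq:SDE}
\E[((1+\Pi)h)_{a,ij}F]=-\eps\,\E\Big[\frac{\partial F}{\partial h_{a,ji}}\Big]+\E\Big[\Big(\sum_{p=2}^LT_p(h)+\mathcal R_L\Big)_{a,ij}F\Big].
\end{equation}
\end{prop}

\begin{proof}
For \eqref{eq:ZR}, use \eqref{eq:ibp3} $k$ times, and bound the remainders by H\"older's inequality and $|\phi|\prec N^{D/2}$. For \eqref{eq:SDE}, evaluate $\E[(m_a)_{ij}F]$ in \eqref{eq:ibp1} by applying \eqref{eq:ibp3} to $\bar\phi_{j\qb}F$ with $\zb=i\qb$. The term $T_0$ cancels $\Sigma$. The remainder is $(\mathcal R_L)_a=\eps\Tr_{\hat a}((-C\hat h)^{L+1}\phi\phi^*)$, whose norm is $\lesssim\eps|\phi|^2\|h\|^{L+1}$.
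\end{proof}

\section{Solution of the tower in arbitrary rank}\label{sec:solution}

\subsection{The linearised equation}
Put $(h,h')=\sum_a\Tr h_ah'_a$. The map $\Pi$ preserves Hermitian tuples. On these it is symmetric and non-negative, since $(h',\Pi h)=\eps\Tr(\hat h'C\hat hC)$. Choose an orthonormal basis $(f_\mu)$ of Hermitian tuples with $\Pi f_\mu=\pi_\mu f_\mu$. With $\Lambda=2\lambda DK^2$ we have $\|\Pi h\|\leq\Lambda\|h\|$, so $0\leq\pi_\mu\leq\Lambda$.

Thus $\Pc=(1+\Pi)^{-1}$ exists at every coupling and contracts the Hilbert-Schmidt norm. Passing to the operator norm costs a factor $\sqrt N$, which would cancel the small parameter $\rho$. The next lemma saves a power of $N$.

\begin{lem}\label{lem:P}
There is $\theta=\theta(\Lambda)\in(0,\frac14]$ such that $\|\Pc h\|\lesssim N^{1/2-\theta}\|h\|$ for all $h$.
\end{lem}

\begin{proof}
Let $A=(\Lambda-\Pi)/(1+\Lambda)$, so that $\Pc=(1+\Lambda)^{-1}\sum_{j<n}A^j+A^n\Pc$. With respect to $\|\cdot\|$, the map $A$ has norm at most $2$. With respect to the Hilbert-Schmidt norm, it has norm at most $q=\Lambda/(1+\Lambda)<1$. Since $\|h\|\leq\|h\|_{\mathrm{HS}}\leq\sqrt{DN}\|h\|$, we obtain $\|\Pc h\|\leq(2^n+q^n\sqrt{DN})\|h\|$. Take $n=\lceil\frac14\log_2N\rceil$.
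\end{proof}

\subsection{Iteration}
Write $h=\sum_\mu h^\mu f_\mu$ and $\partial_\mu=\partial/\partial h^\mu$. Let $F(h)$ be a homogeneous polynomial of degree $n$. Set $|F|=\sup_{\|h\|\leq1}|F(h)|$ and
\[
\Delta F=-\eps\sum_\mu\frac{\partial_\mu^2F}{1+\pi_\mu},\qquad(\Theta_pF)(h)=\mathrm dF(h)[\Pc T_p(h)].
\]
These are homogeneous of degrees $n-2$ and $n+p-1$. With $\beta=N^{-\theta}\geq\rho$, we have
\begin{equation}\label{eq:norms}
|\Delta F|\lesssim\rho^2|F|,\qquad|\Theta_pF|\lesssim\beta\rho^{-1}|F| .
\end{equation}
Indeed, Cauchy's estimates give $|\mathrm dF(h)[f]|\lesssim|F|\|f\|$ and $|\mathrm d^2F(h)[f,f]|\lesssim|F|\|f\|^2$ for $\|h\|\leq1$. Together with Lemma \ref{lem:P}, this proves the second bound. For the first, note that $\Delta F(h)=-\eps\,\E_\zeta\,\mathrm d^2F(h)[\zeta,\zeta]$, where $\zeta$ is a centred Hermitian Gaussian tuple with covariance $\Pc$. As $\Pc\leq1$, the tuple $\xi$ has the law of $\zeta$ plus an independent centred Gaussian. Jensen's inequality gives $\E\|\zeta\|^2\leq\E\|\xi\|^2\lesssim N$, and $\eps N\lesssim\rho^2$ because $D\geq3$.

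Now take the $\mu$-component of \eqref{eq:SDE}, apply it to $\partial_\mu F/(1+\pi_\mu)$, and sum over $\mu$. By Euler's identity,
\begin{equation}\label{eq:rec}
n\,\E F=\E[\Delta F]+\sum_{p=2}^L\E[\Theta_pF]+\E\big[\mathrm dF(h)[\Pc\mathcal R_L]\big].
\end{equation}

We compare $\E$ with a formal solution of this recursion. Let $\langle\cdot\rangle_0$ be given by Wick's rule with $\langle h^\mu h^\nu\rangle_0=-\eps\delta_{\mu\nu}/(1+\pi_\mu)$. As formal power series in $t$, put
\[
V_t=\sum_{p\geq3}\frac{t^{p-2}}p\Tr(-C\hat h)^p,\qquad\langle F\rangle_t=\frac{\langle F\mathrm e^{V_t}\rangle_0}{\langle\mathrm e^{V_t}\rangle_0}=\sum_{j\geq0}t^j\omega_j(F).
\]
Since $\partial_\mu V_t=-\eps^{-1}\sum_{p\geq2}t^{p-1}(f_\mu,T_p(h))$, Gaussian integration by parts yields
\begin{equation}\label{eq:formal}
n\langle F\rangle_t=\langle\Delta F\rangle_t+\sum_{p\geq2}t^{p-1}\langle\Theta_pF\rangle_t .
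\end{equation}

\begin{prop}\label{prop:iterate}
If $F$ is homogeneous of degree $n$ and $J\geq0$, then
\[
\Big|\E F-\sum_{j<J}\omega_j(F)\Big|\lesssim|F|\,\rho^n\beta^J .
\]
Consequently $|\omega_j(F)|\lesssim|F|\rho^n\beta^j$.
\end{prop}

\begin{proof}
Call the difference $\mathsf e_J(F)$, with $\mathsf e_J=\E$ for $J\leq0$. We use induction on $J$ and, for fixed $J$, on $n$. The case $J=0$ follows from $\|h\|\prec\rho$. For $J\geq1$ and $n=0$ the difference vanishes. Otherwise, \eqref{eq:rec} with $L=J+3$ and \eqref{eq:formal} give
\[
n\,\mathsf e_J(F)=\mathsf e_J(\Delta F)+\sum_{p=2}^L\mathsf e_{J-p+1}(\Theta_pF)+\E\big[\mathrm dF(h)[\Pc\mathcal R_L]\big].
\]
By \eqref{eq:norms} and induction, the first term is $\lesssim|F|\rho^2\rho^{n-2}\beta^J$. The $p$-th summand is
\[
\lesssim|F|\,\beta\rho^{n+p-2}\beta^{\max(J-p+1,0)}\leq|F|\rho^n\beta^J .
\]
The last term is $\lesssim|F|\rho^{n-1}N^{3/2}\rho^{L+1}=|F|\rho^{n+J}$. The bound on $\omega_j=\mathsf e_j-\mathsf e_{j+1}$ follows.
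\end{proof}

Consider the formal moments
\[
Z_t(\Xb;\Yb)=\sum_{\eta\in\Sym_k}\Big\langle\prod_iR_\infty(th)_{\xb^i\yb^{\eta(i)}}\Big\rangle_t ,
\]
and let $W_t$ be their cumulants. Each homogeneous part $F$ of the product in \eqref{eq:ZR} has $|F|\lesssim1$. Take $L$ large there and apply Proposition \ref{prop:iterate}. This shows that the coefficient $[t^j]Z_t$ is $O(\beta^j)$ and that $Z=\sum_{j<J}[t^j]Z_t+O(\beta^J)$. These two properties are preserved by sums and products. Cumulants are polynomials in moments, and moments with unequal numbers of $\phi$ and $\bar\phi$ vanish. Therefore
\begin{equation}\label{eq:Wt}
W(\Xb;\Yb)=\sum_{j<J}[t^j]W_t(\Xb;\Yb)+O(\beta^J)\qquad\text{for every }J.
\end{equation}

\subsection{Maps and their amplitudes}
We next make the propagator explicit. Set $\pi_a(i,j)=\eps\sum_\qb C_{i\qb}C_{j\qb}$. For $a\neq b$, let $\Kc_{ab}(i,j)$ be the average of $2\lambda C_\xb^2$ over $\{x_a=i,\ x_b=j\}$, and let $\Kc_{aa}=0$. Then
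\[
(\Pi h)_{a,ij}=\pi_a(i,j)h_{a,ij}+\frac{\delta_{ij}}N\sum_{b,l}\Kc_{ab}(i,l)h_{b,ll}.
\]
So $\Pc$ multiplies off-diagonal entries by $P_a(i,j)=(1+\pi_a(i,j))^{-1}\in(0,1]$. On diagonal tuples, let $P$ be multiplication by $P_a(i,i)$, and regard $\Kc$ as an integral operator for the uniform probability on $I$. There the resolvent identity gives
\begin{equation}\label{eq:Q}
\Pc=P+Q,\qquad Q=-P\Kc P+P\Kc\,\Pc\,\Kc P .
\end{equation}
The kernel of $\Kc$ is bounded and $\Pc$ is a contraction of $L^2$. By Cauchy-Schwarz, the kernel $Q_{ab}(i,j)$ is $O(1)$. Altogether,
\begin{equation}\label{eq:prop}
\langle h_{a,ij}h_{b,i'j'}\rangle_0=-\frac{2\lambda}{N^{D-1}}\,\delta_{ab}\delta_{ij'}\delta_{ji'}P_a(i,j)-\frac{2\lambda}{N^D}\,\delta_{ij}\delta_{i'j'}Q_{ab}(i,i').
\end{equation}

\begin{defn}
A \emph{map} $\Gamma$ is a connected graph, loops and multiple edges allowed, with $k$ labelled \emph{ciliated} vertices and $v\geq0$ unlabelled \emph{inner} vertices. Inner vertices have valence at least $3$. The half-edges are ordered cyclically at inner vertices, and linearly at ciliated ones, where the cilium separates the last from the first. A vertex of valence $p$ thus has $p$ corners if it is inner and $p+1$ if it is ciliated. Each edge is either a \emph{ribbon edge}, which has one colour, or a \emph{broken edge}, which has a colour on each half. Their numbers are $e_{\rm r}$ and $e_{\rm b}$, and $e=e_{\rm r}+e_{\rm b}$.

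Let $\Gamma_a$ be the ribbon graph formed by all vertices and the ribbon edges of colour $a$. Each corner of $\Gamma$ lies on one face of $\Gamma_a$. Following the face of $\Gamma_a$ that leaves the cilium $i$, one next meets a cilium $\sigma_a^\Gamma(i)$. We call this piece of the face the \emph{strand} $(a,i)$. Faces without cilia are \emph{internal}, and $f$ is their number, summed over the colours. We set
\[
\Omega(\Gamma)=(D-1)e_{\rm r}+De_{\rm b}-f .
\]
\end{defn}

Label the strand $(a,i)$ by $x_a^i$, and each internal face by an element of $I$. Every corner then carries a momentum $\zb\in I^D$. Every ribbon edge carries the labels $i,j$ of its two sides. A broken edge with colours $a,b$ carries the colour-$a$ label $i$ at its $a$-end and the colour-$b$ label $j$ at its $b$-end. The \emph{amplitude} is the following average over the labels of the internal faces:
\begin{equation}\label{eq:amp}
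\mathcal A_\Gamma(\Xb)=(-2\lambda)^e\,\frac1{N^f}\sum_{\text{labels}}\ \prod_{\text{corners}}C_\zb\prod_{\text{ribbon}}P_a(i,j)\prod_{\text{broken}}Q_{ab}(i,j)=O(1).
\end{equation}

The generating function of the $Z_t$ is $\langle\exp\langle\psi,R_\infty(th)\psi\rangle\rangle_t$, with $\psi$ a source. Its logarithm is the sum over connected Wick diagrams. The resolvents give the ciliated vertices, $V_t$ gives the inner ones, and the two terms of \eqref{eq:prop} give the two kinds of edges. The $2e$ signs of the factors $-C\hat h$ cancel. There are no symmetry factors, because a connected map with a labelled cilium has no non-trivial automorphism. The index of colour $a$ is constant along strands and internal faces of $\Gamma_a$, and the strand $(a,i)$ imposes $x^i_a=y_a^{\eta\sigma^\Gamma_a(i)}$. We therefore put $\partial(\eta,\Gamma)=(\eta\sigma_1^\Gamma,\dots,\eta\sigma_D^\Gamma)$ and obtain
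\begin{equation}\label{eq:maps}
W_t(\Xb;\Yb)=\sum_{\eta\in\Sym_k}\sum_\Gamma t^{2(e-v)}\,N^{-\Omega(\Gamma)}\,\delta_{\partial(\eta,\Gamma)}(\Xb,\Yb)\,\mathcal A_\Gamma(\Xb).
\end{equation}

\subsection{Power counting}

\begin{lem}\label{lem:power}
Let $\partial(\eta,\Gamma)=\B$, and let $d,\kappa$ be the numbers attached to $(\B,\eta)$. Let $\ell_a$ and $\gamma_a$ be the first Betti number and the genus of $\Gamma_a$. There is an integer $s\geq0$ such that
\begin{align}
e-v&=d+\kappa-1+s+\textstyle\sum_a\ell_a,\label{eq:ev}\\
\Omega(\Gamma)&=(D-1)d+D(\kappa-1)+Ds+\textstyle\sum_a\big((D-2)\ell_a+2\gamma_a\big).\label{eq:power}
\end{align}
The minimum of $\Omega(\Gamma)$ over all $(\eta,\Gamma)$ with boundary $\B$ is $\Omega(\B)$. For given $k$, only finitely many maps have a given value of $e-v$, or of $\Omega(\Gamma)$.
\end{lem}

\begin{proof}
Note that $\sigma^\Gamma_a=\sigma_a$. Let $n=k+v$, and let $\Gamma_a$ have $e_a$ edges and $c_a=n-e_a+\ell_a$ components. Partition the $n$ vertices into the cycles of $\sigma_a$ and one singleton for each inner vertex. This partition has $n-d_a$ blocks and refines the partition into components of $\Gamma_a$. The latter thus arises from it by $n-d_a-c_a=e_a-\ell_a-d_a$ mergers of two blocks. Before the mergers, the join of the $D$ partitions has $\kappa+v$ blocks. After them, and after one more merger for each broken edge, it has a single block, as $\Gamma$ is connected. Hence $e-\sum_a\ell_a-d\geq\kappa+v-1$, which is \eqref{eq:ev}.

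If $\Gamma_a$ has $f_a$ internal faces, it has $f_a+k-d_a$ faces in all. Euler's formula $n-e_a+f_a+k-d_a=2c_a-2\gamma_a$ gives $f_a=v-e_a+d_a+2\ell_a-2\gamma_a$. Summing over $a$, we get $\Omega(\Gamma)=D(e-v)-d-2\sum_a(\ell_a-\gamma_a)$. Inserting \eqref{eq:ev} proves \eqref{eq:power}, and so $\Omega(\Gamma)\geq\Omega(\B)$.

Conversely, let $\eta$ attain the minimum in \eqref{eq:Omega}. Join the vertices of each cycle of $\sigma_a$ by a star of ribbon edges of colour $a$, ordered so that its face meets the cilia in the order of the cycle. Then connect the $\kappa$ components by $\kappa-1$ broken edges. This map has $s=\ell_a=\gamma_a=0$, so $\Omega(\Gamma)=\Omega(\B)$.

Finally, $2e\geq3v$ gives $v\leq2(e-v)$, while \eqref{eq:ev} and \eqref{eq:power} give $e-v\leq\Omega(\Gamma)$.
\end{proof}

We may therefore define, for all $\Xb$, the finite sums
\begin{equation}\label{eq:coeff}
G_{\B,r}(\Xb)=\sum_{(\eta,\Gamma):\ \partial(\eta,\Gamma)=\B,\ \Omega(\Gamma)=r}\mathcal A_\Gamma(\Xb)=O(1).
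\end{equation}
They depend on $N$ only through $C$ and normalised averages over $I$.

\begin{thm}[Solution of the tower]\label{thm:main}
Let $D\geq3$ and $\lambda>0$, and let $E:I^D\to\mathbb R$ satisfy \eqref{eq:H}. For every boundary graph $\B$, connected or not, every integer $A\geq0$ and all $\Xb\in\mathcal F_{D,k}$,
\[
G_\B(\Xb)=\sum_{\Omega(\B)\leq r<A}N^{-r}G_{\B,r}(\Xb)+O(N^{-A}).
\]
In particular, $G_\B=O(N^{-\Omega(\B)})$. More generally, for arbitrary $\Xb$ and $\Yb$,
\[
W(\Xb;\Yb)=\sum_{\B\in\Sym_k^D}\delta_\B(\Xb,\Yb)\sum_{\Omega(\B)\leq r<A}N^{-r}G_{\B,r}(\Xb)+O(N^{-A}).
\]
The constants depend only on $D,\lambda,K,k$ and $A$.
\end{thm}

\begin{proof}
Insert \eqref{eq:maps} into \eqref{eq:Wt}, with $J\geq A/\theta$. Since $J\geq2A$, the resulting finite sum contains all maps with $\Omega(\Gamma)<A$. Each of its other terms is $O(N^{-A})$, and so is $\beta^J$. Lemma \ref{lem:power} gives the range of $r$. If $\Xb\in\mathcal F_{D,k}$, at most one $\B$ has $\delta_\B(\Xb,\Yb)=1$.
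\end{proof}

By Lemma \ref{lem:pairs}, the small-coupling bound of \cite{Gurau13} extends to all couplings.

\begin{cor}
Let $E$ be a constant of either sign and let $\lambda>0$. Then $G^{(2)}$ converges and $G_\B=O(N^{-(D-1)(k-1)-(B-1)})$ for all $\B$. That is, $N^{-(D-1)/2}\phi$ is properly uniformly bounded, which is the hypothesis of Gur\u au's Gaussian universality theorem \cite{Universality}.
\end{cor}

For the connected boundaries of \cite{PPW}, the leading term has a simple form.

\begin{prop}\label{prop:trees}
Let $\B$ be connected. Then $\Omega(\B)=(D-1)\min_\eta d$, and the pairs $(\eta,\Gamma)$ contributing to $G_{\B,\Omega(\B)}$ are the following. The pairing $\eta$ minimises $d$. The map $\Gamma$ consists of one tree of colour-$a$ ribbon edges for each non-trivial cycle of each $\sigma_a$, carrying the cilia of that cycle in their cyclic order. Different trees meet only at ciliated vertices.
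\end{prop}

\begin{proof}
Here $\kappa=1$ for every $\eta$. By Lemma \ref{lem:power}, a pair contributes exactly if $d$ is minimal, all $\Gamma_a$ are forests and $e-v=d$. The maps described have these properties.

Conversely, take such a pair. For each cycle of each $\sigma_a$, consider the smallest subtree of $\Gamma_a$ that contains its cilia. The union $\Gamma'$ of these trees is connected, since $\kappa=1$. In a tree with $l$ cilia, the edges outnumber the inner vertices by $l-1$. So $e'-v'\geq d$, with equality only if no inner vertex is shared. Also $e-v\geq e'-v'$, with equality only if $\Gamma$ arises from $\Gamma'$ by attaching trees. Both are equalities, as $e-v=d$. An attached tree would have an inner vertex of valence $1$, so $\Gamma=\Gamma'$.
\end{proof}

\begin{example}
One has $G^{(2)}(\xb)=C_\xb+O(N^{2-D})$. For the pillow $\mathcal V_a$ of colour $a$ and for two melons, the leading maps have a single edge:
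\begin{align*}
G_{\mathcal V_a}(\xb^1,\xb^2)&=-2\lambda N^{1-D}\,P_a(x^1_a,x^2_a)\,C_{\xb^1}C_{\xb^2}C_{\yb^1}C_{\yb^2}+O(N^{-D}),\\
G_{\mathrm m|\mathrm m}(\xb^1,\xb^2)&=-2\lambda N^{-D}\,C_{\xb^1}^2C_{\xb^2}^2\textstyle\sum_{a,b}Q_{ab}(x^1_a,x^2_b)+O(N^{-D-1}).
\end{align*}
\end{example}

\begin{rem}
The proof of the expansion also applies to the model of \cite[Sec.~6]{PPW}, in which only the colour $1$ interacts. One keeps only $\Sigma_1$ and $h_1$. Then $Q=0$ and $\Gamma=\Gamma_1$, so $d=k-B$, $\kappa=B$ and $\ell_1\geq B-1$. Now \eqref{eq:power} gives $G_\B=O(N^{-(D-1)(k+B-2)})$. This proves the suppression of disconnected boundaries anticipated there.
\end{rem}

\subsection{The exponent is sharp}

\begin{thm}\label{thm:sharp}
Let $E_\xb=\mathcal E(\xb/N)$, with $\mathcal E\geq0$ continuous on $[0,1]^D$. Let $\Tb\in(0,1]^{D\times k}$ have pairwise distinct entries in each colour. For all $\B$ and $\lambda>0$, the limit
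\[
\mathcal G_\B(\Tb;\lambda)=\lim_{N\to\infty}N^{\Omega(\B)}G_\B(\lceil N\Tb\rceil)
\]
exists. It is given by \eqref{eq:coeff} with $r=\Omega(\B)$ and integrals in place of averages. If $\mathcal E>0$, it is real-analytic in $\lambda$ and has only finitely many zeros in each bounded interval.
\end{thm}

\begin{proof}
Hypothesis \eqref{eq:H} holds by Lemma \ref{lem:gap}. View functions on $I$ as step functions on $(0,1]$. Let $(E,C,\Sigma)$ and $(E',C',\Sigma')$ belong to two values of $N$. Then $u=\Sigma'-\Sigma$ satisfies
\[
u_a+2\lambda\big[CC'\textstyle\sum_bu_b\big]_a=-2\lambda[CC'(E'-E)]_a .
\]
By Lemma \ref{lem:stab}, $\Sigma$ converges uniformly as $N\to\infty$, and the limit is the only solution of the continuous gap equation with $C$ bounded. Hence $C$, $P$ and $\Kc$ converge uniformly. So does $Q$, by \eqref{eq:Q} and the resolvent identity in $L^2$. The amplitudes therefore converge, and Theorem \ref{thm:main} gives the limit.

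Let $\mathcal E>0$. On bounded measurable functions, the linearisation of the gap equation is $P^{-1}+\Kc$, which has the bounded inverse $P+Q$. By the analytic implicit function theorem, $\Sigma$ is analytic in $\lambda$ near each point of $[0,\infty)$. The same follows for $C$, $P$, $Q$ and the amplitudes.

It remains to show that $\mathcal G_\B$ does not vanish identically. As $\lambda\to0$ we have $C\to1/\mathcal E$ and $P\to1$, and $\Kc_{ab}/\lambda$ has a positive limit for $a\neq b$. By \eqref{eq:Q},
\[
Q_{ab}=-\Kc_{ab}+O(\lambda^2)\quad(a\neq b),\qquad Q_{aa}=(\Kc^2)_{aa}+O(\lambda^3).
\]
So each amplitude has the form $(-\lambda)^{n_\Gamma}(c_\Gamma+O(\lambda))$ with $c_\Gamma>0$. The sum defining $\mathcal G_\B$ is non-empty by Lemma \ref{lem:power}, and its terms with the least $n_\Gamma$ have a common sign.
\end{proof}

\section{The scaling conjecture for rank-$3$ theories}\label{sec:rank3}

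\subsection{Comparison of the exponents}
Let $D=3$ and $F=F_{12}+F_{13}+F_{23}$. The genus of the surface encoded by $\B$, summed over its components, is given by $F=k+2B-2g$. We call $\B$ \emph{compatible} (cf.~\cite{CGL}) if some pairing satisfies $d_a+d_b=k-F_{ab}$ for all $a\neq b$. The models of \cite{PPTW} and \cite{Pascalie} have $\mathcal E(\xb)=|\xb|^2$ and $\mathcal E(\xb)=1+|\xb|^2$, respectively. Both satisfy \eqref{eq:H} for every $\lambda>0$.

\begin{cor}\label{cor:conj}
Let $D=3$ and $\lambda>0$, and assume \eqref{eq:H}.
\begin{enumerate}
\item[(i)] $\Omega(\B)\geq2k+2g+B-3$, so $G_\B=O(N^{3-B-2g-2k})$ for every $\B$.
\item[(ii)] The two exponents agree if and only if $\B$ is compatible. For every other graph, $G_\B=o(N^{3-B-2g-2k})$.
\item[(iii)] The cube has $\Omega=8$, whereas \eqref{eq:conj} predicts $6$.
\item[(iv)] Let $\delta>0$. For a proportion of the graphs $\B\in\Sym_k^3$ that tends to $1$ as $k\to\infty$, one has $\Omega(\B)\geq(4-2\delta)k$. The prediction $2k+2g+B-3$ is always less than $3k$.
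\end{enumerate}
\end{cor}

\begin{proof}
Summing Lemma \ref{lem:pairs} over the three pairs of colours gives $2d\geq3k-F+6(B-\kappa)$. Therefore
\[
2d+3(\kappa-1)\geq2k+2g+B-3+3(B-\kappa),
\]
which proves (i). The value $2k+2g+B-3$ is reached exactly if $\kappa=B$ and $d_a+d_b=k-F_{ab}$ for all $a\neq b$. By Lemma \ref{lem:pairs}, the second condition implies the first. This proves (ii).

The cube, with parallel edges coloured alike, is $\big((12)(34),(13)(24),(14)(23)\big)$. It has $k=4$, $B=1$, $F_{ab}=2$ and $g=0$. Every pairing has $d_a+d_b\geq2$, and the three $d_a$ have the same parity. If $d=3$, the $\sigma_a$ are transpositions whose pairwise products are double transpositions. They would be pairwise disjoint, which is impossible in $\Sym_4$. So $d\geq4$, with equality exactly for the three pairings $\eta=\tau_a$. This proves (iii).

For (iv) we use the first-moment argument of Gur\u au, Joos and Sudakov \cite{GJS}. The mean of $k^{\#\sigma}$ over $\sigma\in\Sym_k$ is $\binom{2k-1}k\leq4^k$. Hence the proportion of graphs having a pairing with $\sum_a\#\sigma_a\geq(1+\delta)k$ is at most $k!\,64^kk^{-(1+\delta)k}$, which tends to $0$. All other graphs have $d\geq(2-\delta)k$ for every pairing. Lastly, $2k+2g+B-3=3k-F+3B-3<3k$, because $F\geq3B$.
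\end{proof}

For the minimal pairings of the cube, all non-trivial cycles are transpositions. By Proposition \ref{prop:trees}, each leading map consists of four ribbon edges and has no inner vertex, so its amplitude is positive. In the setting of Theorem \ref{thm:sharp}, the cube is thus exactly of order $N^{-8}$ at \emph{every} $\lambda>0$, with or without a mass. The graph $((1234),\mathrm{id},\mathrm{id})$ has the same $k$, $B$ and $g$, but $\Omega=6$. Hence no formula in these three numbers can repair \eqref{eq:conj}.

\subsection{An exceptional coupling}\label{sec:melons}
The zeros allowed in Theorem \ref{thm:sharp} can occur. Take $E=1$, and let $\B=(\mathrm{id},\mathrm{id},\mathrm{id})\in\Sym_3^3$ consist of three melons. Then $\Omega(\B)=6$, attained only at $\eta=\mathrm{id}$. The number $z=2\lambda C^2=(1-C)/3$ runs through $(0,\frac13)$ as $\lambda$ runs through $(0,\infty)$. All kernels are constant, with $P_a=1/(1+z)$ and $\sum_bQ_{ab}=1/(1+3z)-1/(1+z)$. Put
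\[
p=-zP_a=-\frac z{1+z},\qquad q=-z\sum_bQ_{ab}=\frac{2z^2}{(1+z)(1+3z)} .
\]
By Lemma \ref{lem:power}, the leading maps are the trees in which no two cilia are joined by a ribbon path of a single colour. Before colouring, there are six paths, whose two edges must be broken, and two stars with an inner centre, whose ribbon edges must have distinct colours. Thus
\begin{align*}
\mathcal G_\B&=C^3\big\{6(3q)^2+2\big((3q)^3+9(3q)^2p+18(3q)p^2+6p^3\big)\big\}\\
&=\frac{12\,C^3z^3\,(63z^3+99z^2+27z-1)}{(1+z)^3(1+3z)^3}.
\end{align*}
This changes sign exactly once in $0<z<\frac13$.

\section{Conclusions}
Under \eqref{eq:H}, every correlation function of the quartic melonic model is determined, to all orders in $1/N$ and at every positive coupling, by the solution of the gap equation. Its size is governed by the pairings of the boundary graph, and cannot be read off from its genus and its numbers of vertices and components.

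Some questions remain open. For massless kinetic terms we have proven the expansion, but not that the leading coefficient of every graph is generically non-zero. The summability of the $1/N$-series has not been addressed. Neither has the regime in which $C$ is unbounded, which one would need for a renormalised ultraviolet limit.

\appendix
\section{Proof of Lemma \ref{lem:conc}}\label{app}

We use two standard facts \cite[Secs.~2.3 and 4.4]{AGZ}. First, if $w$ is convex, then $m\mapsto\Tr w(m)$ is convex on Hermitian matrices. Second, let $\mathrm e^{-V}$ be a probability density on $\mathbb R^n$ with $\operatorname{Hess}V\geq1/K$. Then every $1$-Lipschitz function has variance at most $K$, and deviates from its mean by more than $t$ with probability at most $2\mathrm e^{-t^2/2K}$.

\smallskip
\emph{Step 1: a convex action below $S$.}
Let $\delta=1/(4DK)$. Choose a smooth $w$ with $w(s)=s^2/2$ for $s\geq-\delta$, with $0\leq w''\leq1$, and with $w''=0$ on $(-\infty,-2\delta]$. Then $w(s)\leq s^2/2$ and $w'\geq-2\delta$, and $w'(s)$ lies between $0$ and $s$. Define
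\[
\tilde S=\langle\phi,C^{-1}\phi\rangle+\eps^{-1}\sum_a\Tr w(m_a).
\]
By \eqref{eq:square} we have $\tilde S\leq S$, with equality where $\|m\|\leq\delta$. By convexity of $\Tr w$, the second derivative of $\tilde S$ in a direction $\psi$ is at least
\[
2\langle\psi,C^{-1}\psi\rangle+2\sum_a\Tr\big(w'(m_a)\Tr_{\hat a}\psi\psi^*\big)\geq(2/K-4D\delta)|\psi|^2=|\psi|^2/K .
\]
In Steps 2 and 3, the symbols $\tilde\E$ and $\prec$ refer to the probability density proportional to $\mathrm e^{-\tilde S}$.

\smallskip
\emph{Step 2: fluctuations.}
For a unit vector $u\in\mathbb C^N$, the function $f_u=(u^*M_au)^{1/2}$ is the norm of the contraction of $\phi$ with $\bar u$ in colour $a$. So it is $1$-Lipschitz. Since $\tilde\E\phi=0$, the variance bound gives $\tilde\E f_u^2\leq2KN^{D-1}$. Take a $\frac14$-net of the unit sphere with at most $9^{2N}$ points, and let $Y$ be the maximum of $|f_u-\tilde\E f_u|$ over it. A union bound gives $Y\prec\sqrt N$. On the net,
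\[
|f_u^2-\tilde\E f_u^2|\leq Y^2+2Y(2KN^{D-1})^{1/2}+K\prec N^{D/2}.
\]
The norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on the net. With $\bar m_a=\tilde\E m_a$, we conclude that
\begin{equation}\label{eq:fluct}
\|m_a-\bar m_a\|\prec\eps N^{D/2}\lesssim\rho,\qquad\eps\|M_a\|\prec1 .
\end{equation}

\smallskip
\emph{Step 3: the mean.}
The action $\tilde S$ is invariant under diagonal unitaries in each colour, so $\bar m_a$ is diagonal. Put $v_a=w'(\bar m_a)$ and $\Xi_a=w'(m_a)-v_a$. The spectra of $m_a$ and $\bar m_a$ lie in $[-2\lambda K,\infty)$, where $w'(s)-s$ agrees with a function $\chi\in C_c^\infty(\mathbb R)$. For Hermitian $H,H'$, Fourier inversion and $\|\mathrm e^{\mathrm itH}-\mathrm e^{\mathrm itH'}\|\leq|t|\|H-H'\|$ give $\|\chi(H)-\chi(H')\|\lesssim\|H-H'\|$. Hence $\|\Xi_a\|\prec\rho$.

The diagonal operator $\tilde C=(C^{-1}+\hat v)^{-1}$ satisfies $0<\tilde C\leq2K$. Integration by parts gives $\tilde\E[\bar\phi_\xb((\tilde C^{-1}+\hat\Xi)\phi)_\xb]=1$. Multiply by $\eps\tilde C_\xb$ and sum over the slice $x_a=i$. If $\mathsf p$ is the projection onto this slice, the result is
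\[
\bar m_a(i)=2\lambda[\tilde C-C]_a(i)+r_a(i),\qquad r_a(i)=-\eps\sum_b\tilde\E\langle\tilde C\mathsf p\phi,\mathsf p\,\Xi_b\phi\rangle .
\]
We have $|\mathsf p\phi|^2\leq\|M_a\|$ and $|\mathsf p\,\Xi_b\phi|^2\leq\|\Xi_b\|^2\|M_a\|$. For $b\neq a$ the latter holds because $\mathsf p$ commutes with $\Xi_b$. For $b=a$ it holds because its left-hand side is $(\Xi_aM_a\Xi_a)_{ii}$. So $|r_a(i)|\lesssim\rho$ by \eqref{eq:fluct}. Since $\tilde C-C=-C\tilde C\sum_bv_b$, Lemma \ref{lem:stab} applies with $u=\bar m$ and $U=2\lambda C\tilde C$. It gives $\|\bar m\|\lesssim\rho$, and therefore $\|m\|\prec\rho$ under $\tilde\E$.

\smallskip
\emph{Step 4: return to $S$.}
For $N\geq N_0$, the event $\|m\|\leq\delta$ has probability at least $\frac12$ under $\tilde\E$. As $S=\tilde S$ on it, $\int\mathrm e^{-S}\geq\frac12\int\mathrm e^{-\tilde S}$. Together with $\mathrm e^{-S}\leq\mathrm e^{-\tilde S}$, this gives $\E\|m\|^p\leq2\,\tilde\E\|m\|^p\lesssim\rho^p$ for every $p$. \qed

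\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{BD} V.~Bonzom and S.~Dartois, \emph{Blobbed topological recursion for the quartic melonic tensor model}, arXiv:1612.04624.

\bibitem{BG} G.~Borot and A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Commun. Math. Phys. \textbf{317} (2013).

\bibitem{BHW} J.~Branahl, A.~Hock and R.~Wulkenhaar, \emph{Blobbed topological recursion of the quartic Kontsevich model I: Loop equations and conjectures}, arXiv:2008.12201.

\bibitem{CGL} B.~Collins, R.~Gur\u au and L.~Lionni, \emph{Free cumulants and freeness for unitarily invariant random tensors}, arXiv:2410.00908.

\bibitem{DGR} T.~Delepouve, R.~Gur\u au and V.~Rivasseau, \emph{Universality and Borel summability of arbitrary quartic tensor models}, arXiv:1403.0170.

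\bibitem{GMS} A.~Guionnet and E.~Maurel-Segala, \emph{Second order asymptotics for matrix models}, Ann. Probab. \textbf{35} (2007).

\bibitem{Gurau13} R.~Gur\u au, \emph{The $1/N$ expansion of tensor models beyond perturbation theory}, arXiv:1304.2666.

\bibitem{Universality} R.~Gur\u au, \emph{Universality for random tensors}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{50} (2014).

\bibitem{GJS} R.~Gur\u au, F.~Joos and B.~Sudakov, \emph{The large $N$ factorization does not hold for arbitrary multi-trace observables in random tensors}, arXiv:2506.15362.

\bibitem{NDE} V.~A. Nguyen, S.~Dartois and B.~Eynard, \emph{An analysis of the intermediate field theory of $T^4$ tensor model}, arXiv:1409.5751.

\bibitem{Pascalie} R.~Pascalie, \emph{A solvable tensor field theory}, arXiv:1903.02907.

\bibitem{PPTW} R.~Pascalie, C.~I. P\'erez-S\'anchez, A.~Tanasa and R.~Wulkenhaar, \emph{On the large $N$ limit of Schwinger-Dyson equations of a rank-$3$ tensor field theory}, arXiv:1810.09867.

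\bibitem{PPW} R.~Pascalie, C.~I. P\'erez-S\'anchez and R.~Wulkenhaar, \emph{Correlation functions of $\mathrm U(N)$-tensor models and their Schwinger-Dyson equations}, arXiv:1706.07358.

\bibitem{fullward} C.~I. P\'erez-S\'anchez, \emph{The full Ward-Takahashi identity for colored tensor models}, Commun. Math. Phys. \textbf{358} (2018), arXiv:1608.08134.

\bibitem{disconnected} C.~I. P\'erez-S\'anchez, \emph{Graph calculus and the disconnected-boundary Schwinger-Dyson equations of quartic tensor field theories}, arXiv:1812.00623.

\bibitem{Smith} B.~Smith, \emph{Radially reducing random tensors for non-melonic cumulants and melonic factorization}, arXiv:2611.39278.

\end{thebibliography}

\end{document}
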